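# The Round Complexity of Decentralized Non-convex Optimization with Local Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many communication rounds $N$ networked agents need to find a stationary point of a smooth non-convex stochastic objective when each agent processes $K$ samples per round. For agents with a common data distribution and all sufficiently small tolerances, we find the minimax number of rounds on every connected graph up to a universal constant. It does not depend on the graph: a path is as fast as a complete graph. Dissimilar data add the product of the diameter and the dissimilarity to the rate, which is unavoidable on paths, rings, grids and complete graphs. The upper bounds are attained by SPINE (**S**econd-difference **P**rediction **I**n **NE**tworks), a variance-reduced method that sends one vector in each direction of each spanning-tree edge per round. The lower bounds hold for all randomized algorithms with unrestricted messages. On the complete graph they close the gap left by Patel et al. for non-convex optimization with intermittent communication.

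## I. Introduction

Let $N\ge2$ agents occupy the vertices of a connected undirected graph $\mathcal G$ of diameter $D$. By computing locally and exchanging messages with neighbors, they seek a stationary point of

$$
f(\mathbf x)\triangleq\frac1N\sum_{i=1}^N f_i(\mathbf x),\qquad f_i(\mathbf x)\triangleq\mathbb E_{\xi\sim P}F_i(\mathbf x;\xi),\qquad \mathbf x\in\mathbb R^p. \tag{1}
$$

Only agent $i$ has access to the differentiable, possibly non-convex loss $F_i$.

Mancino-Ball, Xu and Chen [1] designed ADAPD so that agents can trade local computation against communication. With exact gradients, its accelerated variant reaches $\|\nabla f\|^2\le\varepsilon$ in $O(L(1-\rho)^{-1/2}\varepsilon^{-1})$ rounds, where $1-\rho$ is the spectral gap of the mixing matrix. This is worst-case optimal for unrelated $f_i$ [2], and more local work does not improve it. In learning applications, however, gradients are stochastic and agents often hold similar data. Stochastic guarantees are listed as future work in [1]. We ask how much communication local work can save in this setting, and how much a sparse network costs.

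### A. Problem Formulation

In each **round**, every agent makes up to $K$ sequential oracle calls and then exchanges messages with its neighbors. In a call, agent $i$ names up to three points and receives $\nabla F_i(\cdot\,;\xi)$ at these points, for one fresh independent sample $\xi\sim P$. Algorithms may be randomized, may send arbitrary messages, and know the graph and the parameters below.

**Assumption 1.** For all $i,\mathbf x,\mathbf y$:

1. $\mathbb E\nabla F_i(\mathbf x;\xi)=\nabla f_i(\mathbf x)$ and $\mathbb E\|\nabla F_i(\mathbf x;\xi)-\nabla f_i(\mathbf x)\|^2\le\sigma^2$.
2. $\mathbb E\|\nabla F_i(\mathbf x;\xi)-\nabla F_i(\mathbf y;\xi)\|^2\le L^2\|\mathbf x-\mathbf y\|^2$.
3. $f(\mathbf 0)-\inf f\le\Delta$.

**Assumption 2.** For some $\tau\in[0,2L]$, one of the following holds for all $i$.

- **(a)** $\nabla(f_i-f)$ is $\tau$-Lipschitz.
- **(b)** With $F\triangleq\frac1N\sum_jF_j$, we have $\mathbb E\|\nabla(F_i-F)(\mathbf x;\xi)-\nabla(F_i-F)(\mathbf y;\xi)\|^2\le\tau^2\|\mathbf x-\mathbf y\|^2$ for all $\mathbf x,\mathbf y$.

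Condition (a) is the usual second-order similarity. Condition (b) is its mean-squared version and implies (a). The common $\xi$ in (b) is only a coupling of the data distributions, and agents still sample independently. Condition (b) holds with $\tau=0$ for *identical agents* ($F_i=F$ for all $i$), and with $\tau=2L$ for arbitrary agents.

**Definition 1.** An algorithm finds an $\varepsilon$-stationary point if a designated agent outputs $\hat{\mathbf x}$ with $\mathbb E\|\nabla f(\hat{\mathbf x})\|^2\le\varepsilon$. The *round complexity* $R^*$ of a class of instances is the least $R$ such that, in every dimension, some $R$-round algorithm does so on all instances of the class.

As in [1], $\varepsilon$ bounds the squared norm. We assume $\varepsilon\le L\Delta/2$ throughout and set

$$
\nu\triangleq\max\Big\{1,\frac{\sigma^2}{\varepsilon}\Big\},\qquad
\Lambda\triangleq\frac{\sqrt{\min\{\nu,K\}}}{K}+\frac{\sqrt\nu}{NK}. \tag{2}
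$$

### B. Related Works

For unrelated local functions, order $(1-\rho)^{-1/2}L\Delta/\varepsilon$ rounds are necessary on worst-case graphs, with exact or stochastic gradients [2]–[4]. Tyurin and Richtárik [5] treat identical agents on arbitrary graphs under bounded variance alone. In their nearly tight bounds, the time to gather a minibatch through the network multiplies $L\Delta/\varepsilon$. Bandwidth constraints are studied in [6].

Under Assumption 1, recursive variance reduction [7]–[9] lets one agent succeed with $O(\nu+\sqrt\nu L\Delta/\varepsilon)$ calls, which is optimal [10]. Decentralized versions include D-GET [11], GT-HSGD [12], DEEPSTORM [13] and D-NSS-VR [14]. They do not exploit similarity, and their round bounds grow as the spectral gap shrinks.

The closest work concerns the complete graph, also called the intermittent communication setting. Following [15], [16], Patel et al. [17] prove under Assumption 2(a) the upper bound

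$$
O\Big(1+\frac{\nu}{NK}+\frac\Delta\varepsilon\Big(\tau+\frac{L}{\sqrt K}+\frac{L\sqrt\nu}{NK}\Big)\Big). \tag{3}
$$

Their lower bound, for zero-respecting algorithms, has $L/K$ in place of $L/\sqrt K$. One can run their method over a spanning tree, with $KD$ calls between aggregations. This replaces $\tau+L/\sqrt K$ by $\tau D+L\sqrt{D/K}$, the best bound for general graphs that we know how to obtain from earlier work. Convex counterparts of these questions are studied in [18]–[20].

We use several known ideas. Our estimators build on STORM [9] and nested variance reduction [21], and spanning-tree aggregation appears in [5], [22]. Lemma 2 is an elementary discrete square-function inequality of the type in [23]. Our hard instance adapts the chain and soft projection of [24], the localization of noise in [10], the weakly biased signs of [25], and the odd–even splitting of [26], [27].

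### C. Summary of Contributions

- Under Assumptions 1 and 2(b), SPINE finds an $\varepsilon$-stationary point on every connected graph in a number of rounds of order
$$
D+\frac{\nu}{NK}+\frac\Delta\varepsilon\Big(\tau D+\frac{L\sqrt{\min\{\nu,K\}}}{K}+\frac{L\sqrt\nu}{NK}\Big). \tag{4}
$$
No graph quantity multiplies $L$. Under Assumption 2(a) alone, one term grows by a factor $\sqrt{\log_2(D+1)}$.
- We prove lower bounds for all randomized algorithms, with no logarithmic loss. Every term of (4) other than $\tau D$ is necessary on every graph. The term $\tau D$ is necessary on paths, rings, grids and complete graphs. In particular, neither bound of [17] is tight for all $K$, and the correct term is $L\sqrt{\min\{\nu,K\}}/K$.
- For identical agents and $\sigma\sqrt\varepsilon\le L\Delta$, we obtain $R^*=\Theta(1+L\Lambda\Delta/\varepsilon)$ on every connected graph.

### D. Notation

The letter $C$ and the constants in $O,\Omega,\Theta$ are universal. For a sequence $\mathbf y=(\mathbf y_s)_{s\in\mathbb Z}$, let $z$ be the delay operator, $(z\mathbf y)_s=\mathbf y_{s-1}$. Polynomials in $z$ act on sequences. The moving average of length $a$ is $B_a\triangleq(1+z+\dots+z^{a-1})/a$. For random sequences in a Hilbert space, $\|\mathbf y\|_T^2\triangleq\sum_{t=1}^T\mathbb E\|\mathbf y_t\|^2$.

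## II. SPINE Framework

Fix a shortest path $v_0,\dots,v_D$ between two agents at distance $D$, and a breadth-first tree rooted at $o\triangleq v_0$. Let $A$ be the largest power of two with $A\le D+1$. For each scale $a\in\mathcal A\triangleq\{1,2,4,\dots,A/2\}$, let $\mathcal V_a\triangleq\{v_a,\dots,v_{2a-1}\}$.

The method runs in *stages*. A stage allows $3K$ calls per agent and one exchange, so it takes three rounds. The root holds the iterate. Its value at the start of stage $t$ is $\mathbf x_t$, with $\mathbf x_t=\mathbf 0$ for $t\le1$.

Information that returns to the root from distance $a$ concerns iterates about $2a$ stages old. During $a$ stages the gradient can change by $a$ times its one-stage change. In the same time the group $\mathcal V_a$ draws $a^2K$ samples, which is just enough to offset this growth. If each group estimated a first difference of gradients, all $\log_2A$ scales could contribute equal variance. We use second differences, whose variances are summable over scales. The following identity reconstructs the present gradient from delayed second differences.

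**Lemma 1.** *Let*

$$
Q(w)=\tfrac12w^4(11-9w),\qquad U(w)=1+w+w^2+w^3-\tfrac92w^4,
$$
$$
H(w)=\tfrac14w^4(22+26w+30w^2+34w^3+27w^4+9w^5).
$$

*Then*

$$
1=U(z)(1-z)+\sum_{a\in\mathcal A}B_aH(z^a)(1-z^a)^2+B_AQ(z^A). \tag{5}
$$

Write $\operatorname{avg}_b[\cdot]$ for an average over $b$ calls, where all gradients inside the bracket use the same sample. Given $n\ge1$, set

$$
\beta=\min\Big\{1,\frac{NK}{n}\Big\},\quad M=\Big\lceil\frac{K}{\sqrt{\min\{n,K\}}}\Big\rceil,\quad b=\Big\lfloor\frac KM\Big\rfloor,\quad
\alpha=\begin{cases}0,&K\le n,\\ n^{-1/2},&K>n.\end{cases}
$$

To *process index* $s\ge1$, the agents compute

$$
\begin{aligned}
\mathbf d_s&=\operatorname{avg}_K[\nabla F_o(\mathbf x_s)-\nabla F_o(\mathbf x_{s-1})]&&\text{(root)},\\
\mathbf h_{i,s}&=\operatorname{avg}_K[\nabla F_i(\mathbf x_s)-2\nabla F_i(\mathbf x_{s-a})+\nabla F_i(\mathbf x_{s-2a})]&&(i\in\mathcal V_a),\\
\mathbf m_{i,s}&=(1-\beta)\mathbf m_{i,s-1}+\operatorname{avg}_K[\nabla F_i(\mathbf x_s)-(1-\beta)\nabla F_i(\mathbf x_{s-1})]&&\text{(all }i).
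\end{aligned} \tag{6}
$$

For $s\le0$, set $\mathbf d_s=\mathbf h_{i,s}=\mathbf 0$ and $\mathbf m_{i,s}=\mathbf m_{i,0}$, an average of $K\lceil1/\beta\rceil$ stochastic gradients at $\mathbf 0$. Following (5), the estimate of $\nabla f(\mathbf x_t)$ is the $t$-th entry of

$$
\mathbf g\triangleq U(z)\mathbf d+\sum_{a\in\mathcal A}\frac1a\sum_{i\in\mathcal V_a}B_aH(z^a)\mathbf h_i+\frac1N\sum_{i=1}^NB_AQ(z^A)\mathbf m_i. \tag{7}
$$

The terms of (7) computed by agent $i$ form its *share*. Given $\mathbf g_t$, the root starts from $\mathbf x_{t,0}=\mathbf x_t$ and $\mathbf q_{t,0}=\mathbf 0$. For $k=0,\dots,M-1$ it performs

$$
\begin{aligned}
\mathbf x_{t,k+1}&=\mathbf x_{t,k}-\eta(\mathbf g_t+\mathbf q_{t,k}),\\
\mathbf q_{t,k+1}&=(1-\alpha)\mathbf q_{t,k}+\operatorname{avg}_b[\nabla F_o(\mathbf x_{t,k+1})-(1-\alpha)\nabla F_o(\mathbf x_{t,k})-\alpha\nabla F_o(\mathbf x_t)],
\end{aligned} \tag{8}
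$$

and then sets $\mathbf x_{t+1}=\mathbf x_{t,M}$.

> **Algorithm 1: SPINE** (view of agent $i$ at depth $r$). Input: $n,\eta,T$.
>
> 1. Compute $\mathbf m_{i,0}$.
> 2. In each stage $t=1-D,\dots,T$:
>    - If $t-r\ge1$, process index $t-r$ by (6).
>    - If $1\le t+r\le T$, add the agent's share of $\mathbf g_{t+r}$ to the partial sums last received from its children.
>    - If $i=o$ and $t\ge1$, this sum is $\mathbf g_t$. Run (8).
>    - Send the partial sum to the parent and the newest known iterate to the children.
> 3. The root picks $\hat{\mathbf x}$ uniformly from $\{\mathbf x_{t,k}:1\le t\le T,\ 0\le k<M\}$ and broadcasts it.

The schedule is feasible because $w^4$ divides both $H$ and $Q$. An agent in $\mathcal V_a$ has $2r<4a$, and every agent has $2r\le2D<4A$. Hence its share of $\mathbf g_{t+r}$ involves only indices at most $t-r$, and $\mathbf x_{t-r}$ has reached it by stage $t$.

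Each tree edge carries one vector in each direction per stage, and each agent stores $O(D)$ vectors. All agents finish with the same point, so the consensus error in the stationarity measure of [1] is zero.

### A. Framework Variants

*1) Two-point variant.* The brackets in the second lines of (6) and (8) can each be split into two differences, estimated by independent calls. In (6) these are two first differences of lag $a$. In (8) they are $(1-\alpha)[\nabla F_o(\mathbf x_{t,k+1})-\nabla F_o(\mathbf x_{t,k})]$ and $\alpha[\nabla F_o(\mathbf x_{t,k+1})-\nabla F_o(\mathbf x_t)]$. Every call then names at most two points, and a stage takes at most twice as long.

*2) Communication variant.* Allowing $h$ exchanges per round, as in ADAPD-MC [1], amounts to joining all agents within distance $h$. Our results apply to that graph, whose diameter is $\lceil D/h\rceil$.

## III. Theoretical Guarantees

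We first bound the estimation error by the movement of the iterates, and then construct matching hard instances. Proofs are in the appendices.

### A. Convergence Results of SPINE

The next inequality removes the dependence on the number of scales.

**Lemma 2.** *Let $\mathbf y$ be a sequence in a Hilbert space that is constant for $s\le0$. Then*

$$
\sum_{a\in\{1,2,4,\dots\}}a^{-2}\|(1-z^a)^2\mathbf y\|_T^2\le4\|(1-z)\mathbf y\|_T^2.
$$

In the rest of this subsection, Assumptions 1 and 2 hold. Put $\kappa=1$ for Algorithm 1 under Assumption 2(b). Put $\kappa=\sqrt{\log_2(D+1)}$ if only 2(a) holds or the two-point variant is used. Define $\mathbf G_s\triangleq\nabla f(\mathbf x_s)$ and

$$
\Gamma\triangleq\tau D+\frac{\kappa L\sqrt{\min\{n,K\}}}{K}+\frac{L\sqrt n}{NK},\qquad X\triangleq\|(1-z)\mathbf x\|_T,\qquad W\triangleq\sum_{t,k}\mathbb E\|\mathbf x_{t,k+1}-\mathbf x_{t,k}\|^2.
$$

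Sums over $t,k$ range over $1\le t\le T$ and $0\le k<M$. Note that $M\Gamma\ge L$ and $X^2\le MW$.

**Lemma 3.** $\|\mathbf g-\mathbf G\|_T^2\le C(\Gamma^2X^2+T\sigma^2/n)$.

**Lemma 4.** *There is a universal $C_1\ge1$ such that, for all $n\ge1$ and $\eta>0$,*

$$
\sum_{t,k}\mathbb E\|\mathbf g_t+\mathbf q_{t,k}-\nabla f(\mathbf x_{t,k})\|^2\le C_1\big(M^2\Gamma^2W+MT\sigma^2/n\big).
$$

**Theorem 1 (Convergence of SPINE).** *Take $n=\max\{1,2C_1\sigma^2/\varepsilon\}$, $\eta=1/(2\sqrt{C_1}M\Gamma)$ and $T=\lceil8\sqrt{C_1}\Gamma\Delta/\varepsilon\rceil$. On every connected graph, SPINE finds an $\varepsilon$-stationary point in*

$$
O\Big(D+\frac{\nu}{NK}+\frac\Delta\varepsilon\Big(\tau D+\frac{\kappa L\sqrt{\min\{\nu,K\}}}{K}+\frac{L\sqrt\nu}{NK}\Big)\Big)
$$

*rounds.*

### B. Lower Bounds

In the instance of [10], one lucky sample reveals the next link of a chain. Among many agents, some agent is lucky several times in a round, so the resulting bound deteriorates with $N$. In our instance every sample carries a small amount of information about a hidden direction. By concentration, no agent is then lucky.

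Fix a nondecreasing $C^\infty$ function $\psi$ that equals $0$ on $(-\infty,1/8]$ and $1$ on $[1/4,\infty)$. Let $\pi(y)\triangleq y/\sqrt{1+\|y\|^2}$ on $\mathbb R^m$. Given $u_1,\dots,u_J\in\{\pm m^{-1/2}\}^m$ and $x=(x_1,\dots,x_J)\in(\mathbb R^m)^J$, put

$$
s_0\triangleq1,\qquad s_j\triangleq\langle u_j,\pi(x_j)\rangle,\qquad \theta_j\triangleq1-\psi\Big(\sum_{k\ge j}\psi(2s_k)^2\Big).
$$

For $S\ge1$, a sample $\xi=(\xi_1,\dots,\xi_J)$ has independent coordinates in $\{\pm\sqrt{S/m}\}$, with $\mathbb E\xi_j=u_j$. Take weights $c_{ij}\in[0,\bar c]$ with $\frac1N\sum_ic_{ij}=1$ for each $j$, and define

$$
\Phi_i(x;\xi)\triangleq\tfrac12\|x\|^2-\sum_{j=1}^Jc_{ij}\,\psi(s_{j-1})\big(1+s_j+\theta_j\langle\xi_j-u_j,\pi(x_j)\rangle\big). \tag{9}
$$

The mean over samples and agents is $\phi(x)=\frac12\|x\|^2-\sum_j\psi(s_{j-1})(1+s_j)$.

**Lemma 5.** *For a universal $C_2\ge1$:*

1. *$\phi(0)-\inf\phi\le2J$.*
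2. *If $s_J\le1/4$, then $\|\nabla\phi(x)\|\ge1/4$.*
3. *Both $\|\nabla^2\Phi_i(x;\xi)\|$ and $\|\nabla\Phi_i(x;\xi)-\mathbb E\nabla\Phi_i(x;\xi)\|$ are at most $C_2\bar c\sqrt S$. The latter is zero if $S=1$.*

We may assume that every agent makes exactly $K$ calls per round. A call *precedes* all later calls of the same agent. A call of agent $i$ in round $t$ also precedes the calls of each $i'\ne i$ in rounds $t'\ge t+\operatorname{dist}(i,i')$. This relation is transitive. The points named in a call depend only on the algorithm's random seed and the replies to preceding calls.

**Lemma 6.** *Suppose each call of an agent with some nonzero weight is given a deterministic level in $\{1,\dots,J-1\}$, such that:*

- *(L1) levels do not decrease along precedence;*
- *(L2) a call of level $j$ is preceded by at most $S/1024$ calls of level $j$ made by agents $i$ with $c_{ij}>0$.*

*Then for $m\ge C\log(2JNKR)$ and every $R$-round algorithm, some choice of $u_1,\dots,u_J$ gives $\mathbb E\|\nabla\phi(\hat x)\|^2\ge1/32$.*

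To state the result, let

$$
D^\circ\triangleq\max_{I_1,I_2}\ \operatorname{dist}(I_1,I_2)\,\frac{\min\{|I_1|,|I_2|\}}{N},
$$

where $I_1,I_2$ range over disjoint nonempty sets of agents.

**Theorem 2 (Lower bound).** *On every connected graph, the class given by Assumptions 1 and 2(b) has*

$$
R^*=\Omega\Big(D+\frac{\nu}{NK}+\frac\Delta\varepsilon\big(\tau D^\circ+L\Lambda\big)\Big).
$$

*The class of identical agents has $R^*=\Omega(1+\nu/(NK)+L\Lambda\Delta/\varepsilon)$. Both bounds hold even if every $F_i(\cdot\,;\xi)$ is required to be $L$-smooth.*

### C. Complexity Analysis

**Corollary 1 (Independence of the graph).** *For identical agents satisfying Assumption 1, with $\sigma\sqrt\varepsilon\le L\Delta$, every connected graph has*

$$
R^*=\Theta\Big(1+\frac{L\Delta}{\varepsilon}\Big(\frac{\sqrt{\min\{\nu,K\}}}{K}+\frac{\sqrt\nu}{NK}\Big)\Big).
$$

For $K\le\nu$, the speedup is therefore linear in $N$ up to $N\approx\sqrt{\nu/K}$ on every graph, and beyond that point on none. On a ring with $K=1$, SPINE keeps linear speedup up to $N\approx\nu^{1/2}$. The spanning-tree version of (3) guarantees it up to $\nu^{1/3}$, and a bound containing $(1-\rho)^{-1/2}L\Delta/\varepsilon$ guarantees it only up to $\nu^{1/4}$.

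**Corollary 2 (The computation–communication tradeoff).** *Under Assumptions 1 and 2(b), $R^*$ has the order (4) on every graph if $\tau D\le L\Lambda$. It has this order for all $\tau\in[0,2L]$ if $D^\circ=\Omega(D)$. On the complete graph, under either form of Assumption 2 and with two-point or three-point calls,*

$$
R^*=\Theta\Big(1+\frac\nu{NK}+\frac\Delta\varepsilon(\tau+L\Lambda)\Big).
$$

Paths, rings, and two-dimensional grids and tori have $D^\circ=\Omega(D)$, as two opposite arcs or strips show. With many agents, $K$ local calls thus save a factor $\sqrt K$ in communication while $K\le\nu$, and a factor $K/\sqrt\nu$ afterwards. The savings continue until the term $D+\tau D\Delta/\varepsilon$ dominates.

## IV. Conclusion

We found the tradeoff between local computation and communication for smooth non-convex stochastic consensus optimization. Apart from a one-time cost of $O(D)$ rounds, a sparse network is costly only to the extent that the agents' data differ.

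Two gaps remain. The coefficient of $\tau$ lies between $D^\circ$ and $D$, and these differ in order on some graphs, such as bounded-degree expanders. Under Assumption 2(a) alone, we do not know whether the factor $\sqrt{\log_2(D+1)}$ can be removed. SPINE also requires a static rooted tree. We have not optimized its constants or tested it numerically.

## Appendix A: Supporting Lemmas and Proofs for SPINE

**Proof of Lemma 1.** Expanding gives $1-Q(w)=(1-w)U(w)$ and

$$
Q(w)-\tfrac{1+w}{2}Q(w^2)=\tfrac14w^4(22-18w-11w^4-11w^5+9w^6+9w^7)=(1-w)^2H(w).
$$

Since $B_{2a}=B_a(1+z^a)/2$, it follows that

$$
B_aQ(z^a)-B_{2a}Q(z^{2a})=B_aH(z^a)(1-z^a)^2.
$$

Sum over $a\in\mathcal A$ and use $B_1=1$. ∎

**Proof of Lemma 2.** It suffices to treat deterministic $\mathbf y$. Let $\mathbf w$ equal $(1-z)\mathbf y$ on $\{1,\dots,T\}$ and zero elsewhere. Let $|\cdot|$ be the $\ell^2(\mathbb Z)$ norm. At indices up to $T$ we have $(1-z^a)^2\mathbf y=a(1-z^a)B_a\mathbf w$. As $z$ is an isometry, the parallelogram law gives

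$$
|B_a\mathbf w|^2=|B_{2a}\mathbf w|^2+\tfrac14|(1-z^a)B_a\mathbf w|^2.
$$

Telescoping over $a=1,2,4,\dots$ yields $\sum_a|(1-z^a)B_a\mathbf w|^2\le4|\mathbf w|^2$. ∎

The remaining proofs use two facts. All second moments below are finite, by induction and Assumption 1. For the analysis, we let every agent continue until it has processed index $T$.

*Fact 1.* If $\mathbf y$ vanishes for $s\le0$, applying a polynomial in $z$ increases $\|\mathbf y\|_T$ by at most the sum of the absolute values of its coefficients, as a factor. This is the triangle inequality. Since $1-z^a=aB_a(1-z)$, every $\mathbf y$ that is constant for $s\le0$ satisfies

$$
\|(1-z^a)\mathbf y\|_T\le a\|(1-z)\mathbf y\|_T,\qquad \|(1-z^a)^2\mathbf y\|_T\le2a\|(1-z)\mathbf y\|_T. \tag{10}
$$

*Fact 2.* Define the *error* of a call as its bracket in (6) or (8), minus the same bracket with $f_i$ in place of $F_i$. Define it likewise for the initial calls. Order all calls in time, breaking ties arbitrarily. The points of a call are fixed before its sample is drawn, so the errors are martingale differences. Hence errors of distinct calls are orthogonal in $L^2$, even though later iterates depend on them.

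**Proof of Lemma 3.** Let $\mathbf G_{i,s}=\nabla f_i(\mathbf x_s)$. In the Hilbert space $L^2(P;\mathbb R^p)$, let

$$
\mathbf Y_{i,s}=\nabla F_i(\mathbf x_s;\cdot)-\mathbf G_{i,s},\qquad \mathbf Y_s=\frac1N\sum_i\mathbf Y_{i,s}.
$$

Centering does not increase second moments. Thus $\|\mathbf Y_{i,s}\|\le\sigma$, and both $\|(1-z)\mathbf Y_i\|_T$ and $\|(1-z)\mathbf Y\|_T$ are at most $LX$.

Apply (5) to $\mathbf G$ and subtract the result from (7). This splits $\mathbf g-\mathbf G$ into three parts.

*Bias.* The first part is

$$
U(z)(1-z)(\mathbf G_o-\mathbf G)+\sum_{a\in\mathcal A}\frac1a\sum_{i\in\mathcal V_a}B_aH(z^a)(1-z^a)^2(\mathbf G_i-\mathbf G).
$$

Assumption 2 gives $\|(1-z)(\mathbf G_i-\mathbf G)\|_T\le\tau X$. By Fact 1, this part has norm at most $C(1+\sum_{a\in\mathcal A}a)\tau X\le C\tau DX$.

*Noise in the differences.* The second part, $\mathbf r$, collects the errors of the calls defining $\mathbf d$ and the $\mathbf h_i$. The squared coefficients of $B_aH(z^a)$ sum to at most $C/a$. By Fact 2,

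$$
\|\mathbf r\|_T^2\le\frac CK\Big(\|(1-z)\mathbf Y_o\|_T^2+\sum_{a\in\mathcal A}\frac1{a^3}\sum_{i\in\mathcal V_a}\|(1-z^a)^2\mathbf Y_i\|_T^2\Big). \tag{11}
$$

If $K>n$, use $\|\mathbf Y_{i,s}\|\le\sigma$, $|\mathcal V_a|=a$ and $\sum_aa^{-2}\le2$. This gives $\|\mathbf r\|_T^2\le CT\sigma^2/K\le CT\sigma^2/n$.

Now let $K\le n$, so that $\Gamma\ge\tau D+\kappa L/\sqrt K$. Applying (10) to each term of (11) gives

$$
\|\mathbf r\|_T^2\le CL^2X^2\log_2(D+1)/K.
$$

This and the bound for $K>n$ also hold for the two-point variant. There the squared second difference in (11) is replaced by the sum of two squared first differences of lag $a$. So $\|\mathbf r\|_T^2\le C\Gamma^2X^2$ whenever $\kappa=\sqrt{\log_2(D+1)}$.

For Algorithm 1 under Assumption 2(b), we have $\|(1-z)(\mathbf Y_i-\mathbf Y)\|_T\le\tau X$. Write $\mathbf Y_i=\mathbf Y+(\mathbf Y_i-\mathbf Y)$. Apply Lemma 2 to the first summand and (10) to the second. The double sum in (11) is then at most

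$$
2\sum_{a\in\mathcal A}a^{-2}\|(1-z^a)^2\mathbf Y\|_T^2+8|\mathcal A|\tau^2X^2\le8L^2X^2+8D\tau^2X^2.
$$

Hence $\|\mathbf r\|_T^2\le C\Gamma^2X^2$ with $\kappa=1$.

*Noise in the network average.* The third part is $B_AQ(z^A)\mathbf e$, where $\mathbf e_s=\frac1N\sum_i(\mathbf m_{i,s}-\mathbf G_{i,s})$. For $s\le0$, $\mathbb E\|\mathbf e_s\|^2\le\beta\sigma^2/(NK)$. For $s\ge1$, the error of one call is $\beta\mathbf Y_{i,s}+(1-\beta)(\mathbf Y_{i,s}-\mathbf Y_{i,s-1})$ evaluated at its sample. By Fact 2,

$$
\mathbb E\|\mathbf e_s\|^2\le(1-\beta)^2\mathbb E\|\mathbf e_{s-1}\|^2+\frac{2\beta^2\sigma^2+2(1-\beta)^2L^2\,\mathbb E\|\mathbf x_s-\mathbf x_{s-1}\|^2}{NK}.
$$

Unrolling and summing gives, for every lag $l\ge0$,

$$
\|z^l\mathbf e\|_T^2\le\frac{3T\beta\sigma^2}{NK}+\frac{2(1-\beta)^2L^2X^2}{\beta NK}\le\frac{3T\sigma^2}{n}+\frac{2nL^2X^2}{(NK)^2}.
$$

The last step uses $\beta\le NK/n$, with equality unless $\beta=1$. The absolute coefficients of $B_AQ(z^A)$ sum to $10$, so this part also satisfies the claimed bound. Adding the three parts finishes the proof. ∎

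**Proof of Lemma 4.** Let $\mathbf w_{t,k}=\mathbf q_{t,k}-\nabla f_o(\mathbf x_{t,k})+\nabla f_o(\mathbf x_t)$. Then

$$
\mathbf g_t+\mathbf q_{t,k}-\nabla f(\mathbf x_{t,k})=(\mathbf g_t-\mathbf G_t)+\big[\nabla(f_o-f)(\mathbf x_{t,k})-\nabla(f_o-f)(\mathbf x_t)\big]+\mathbf w_{t,k}.
$$

We sum the second moments of each term over $t,k$. By Lemma 3 and $X^2\le MW$, the first contributes at most $C(M^2\Gamma^2W+MT\sigma^2/n)$. By Cauchy–Schwarz, the second contributes at most $\tau^2M^2W$.

For the third, $\mathbf w_{t,0}=\mathbf 0$. Decomposing the bracket of (8) as in Section II-A gives, for either variant,

$$
\mathbb E\|\mathbf w_{t,k+1}\|^2\le(1-\alpha)^2\mathbb E\|\mathbf w_{t,k}\|^2+\frac{2L^2\,\mathbb E\|\mathbf x_{t,k+1}-\mathbf x_{t,k}\|^2+8\alpha^2\sigma^2}{b}.
$$

Since $M\le K$, we have $b\ge K/(2M)$. If $K\le n$, then $\alpha=0$ and the contribution is at most $2ML^2W/b\le4M^2L^2W/K\le4M^2\Gamma^2W$. If $K>n$, then $M\le2K/\sqrt n$, so $b\ge\sqrt n/4$. The contribution is then at most

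$$
\frac{2L^2W+8\alpha^2\sigma^2MT}{\alpha b}\le8L^2W+\frac{32MT\sigma^2}{n},
$$

and $L\le M\Gamma$ completes the proof. ∎

**Proof of Theorem 1.** The function $f$ is $L$-smooth. For $\mathbf x^+=\mathbf x-\eta\mathbf v$, this gives

$$
f(\mathbf x^+)\le f(\mathbf x)-\frac\eta2\|\nabla f(\mathbf x)\|^2-\Big(\frac1{2\eta}-\frac L2\Big)\|\mathbf x^+-\mathbf x\|^2+\frac\eta2\|\mathbf v-\nabla f(\mathbf x)\|^2.
$$

Sum over all steps, and use $\eta\le1/(2L)$ and Lemma 4:

$$
\sum_{t,k}\mathbb E\|\nabla f(\mathbf x_{t,k})\|^2\le\frac{2\Delta}\eta-\Big(\frac1{2\eta^2}-C_1M^2\Gamma^2\Big)W+\frac{C_1MT\sigma^2}{n}.
$$

The expression in parentheses is positive. Dividing by $MT$ yields

$$
\mathbb E\|\nabla f(\hat{\mathbf x})\|^2\le\frac{4\sqrt{C_1}\Gamma\Delta}{T}+\frac\varepsilon2\le\varepsilon.
$$

The method uses $O(1/\beta+D+T)$ rounds. Since $1/\beta\le1+n/(NK)$ and $n=\Theta(\nu)$, this is the stated bound. ∎

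## Appendix B: Supporting Lemmas and Proofs for the Lower Bounds

**Proof of Lemma 5.** Part 1 follows from $\phi(0)=-1$ and $|s_j|<1$ for $j\ge1$.

For part 2, take the first $j$ with $s_j\le1/4$, so that $\psi(s_{j-1})=1$. Write $y=x_j$, $u=u_j$, $s=s_j$ and $v=\sqrt{1+\|y\|^2}$. Then

$$
\nabla_{x_j}\phi=y-\frac cv\big(u-s\,\pi(y)\big),\qquad c=1+\psi'(s)(1+s_{j+1})\ge1,
$$

with $c=1$ if $j=J$. Consequently

$$
\langle\nabla_{x_j}\phi,\,y-u\rangle=v^2-1-sv+\frac cv\Big(1-s^2-\frac sv\Big).
$$

The last parenthesis is positive for $-1<s\le1/4$, so replacing $c$ by $1$ gives a lower bound. Also $v^2-1\ge v-1/v\ge0$.

- If $0\le s\le1/4$, the inner product is at least $\frac{11}{16}(v-\frac1v)-\frac v4+\frac{11}{16v}=\frac7{16}v$.
- If $s<0$, then $-sv\ge s^2/v$, and the inner product is at least $v^2-1+1/v\ge v$.

As $\|y-u\|\le\sqrt2\,v$, we get $\|\nabla\phi\|\ge7/(16\sqrt2)>1/4$.

For part 3, the value, gradient and Hessian of $y\mapsto\langle u,\pi(y)\rangle$ are bounded by $6\|u\|$ in every dimension. Hence $\mathbb E\Phi_i$ has a block tridiagonal Hessian whose blocks have norm $O(\bar c)$. That Hessian therefore has norm $O(\bar c)$.

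Next let $\Sigma_j=\sum_{k\ge j}\psi(2s_k)^2$. Its summands depend on different blocks, so $\|\nabla\Sigma_j\|^2\le C\Sigma_j$ and $\|\nabla^2\Sigma_j\|\le C$. The derivatives of $\theta_j$ vanish unless $\Sigma_j\le1/4$. Thus $\theta_j$ has universally bounded gradient and Hessian.

Since $\|\xi_j-u_j\|\le2\sqrt S$, each noise term $\psi(s_{j-1})\theta_j\langle\xi_j-u_j,\pi(x_j)\rangle$ has gradient and Hessian of norm $O(\sqrt S)$. These vanish unless $s_{j-1}>1/8$ and $s_k<1/8$ for all $k\ge j$. At any $x$, at most one $j$ meets this condition. Finally, $\xi_j=u_j$ when $S=1$. ∎

**Proof of Lemma 6.** Draw the $u_j$ independently and uniformly. Consider a *surrogate run* with the same seed and samples. In it, a call of level $j$ is answered using (9) with $u_j,\dots,u_J$ replaced by $0$ and $\xi$ left unchanged. Agents whose weights are all zero are answered truthfully, and their function involves neither $u$ nor $\xi$.

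The surrogate function of level $j$ has two properties.

- It agrees with $\Phi_i$ on the open set $\{s_k<1/16\text{ for all }k\ge j\}$. On this set $\psi(2s_k)=\psi(s_k)=0$ for $k\ge j$ and $\theta_j=1$, so $u_j$ cancels from the $j$-th term of (9).
- It depends only on $u_k,\xi_k$ for $k<j$ and, if $c_{ij}>0$, on $\xi_j$.

Fix a point $y$ named in a call of level $j$ in the surrogate run, and fix $k\ge j$. Condition on the seed and on all blocks of $u$ and of the samples with index other than $k$. By (L1), (L2) and transitivity, $y$ is then a function of the $k$-th blocks of a fixed set of at most $S/1024$ samples.

Let $\mathbb P_0$ be the law under which these blocks have uniform signs, independent of $u_k$. Since $\|\pi(y_k)\|\le1$, Hoeffding's inequality gives

$$
\mathbb P_0\big(\langle u_k,\pi(y_k)\rangle\ge1/16\big)\le e^{-m/512}.
$$

The density of the true law with respect to $\mathbb P_0$ is a product of at most $mS/1024$ factors $1\pm S^{-1/2}$. Their signs are independent and uniform under $\mathbb P_0$. So its second moment is at most $(1+1/S)^{mS/1024}\le e^{m/1024}$. By Cauchy–Schwarz,

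$$
\mathbb P\big(\langle u_k,\pi(y_k)\rangle\ge1/16\big)\le e^{-m/2048}.
$$

All levels are below $J$, so the surrogate output is independent of $u_J$. It therefore satisfies the same bound with $k=J$.

There are at most $3JNKR+1$ such events. By the choice of $m$, none occurs with probability at least $1/2$. In that case, induction over the calls shows that the true and surrogate runs coincide, and the output has $s_J<1/16$. Lemma 5 gives $\mathbb E\|\nabla\phi(\hat x)\|^2\ge1/32$ on average over $u$, and hence for some $u$. ∎

**Proof of Theorem 2.** Suppose that $R$ rounds suffice in every dimension.

*Step 1: the additive terms.* Take $p=1$, $\mu=\pm2\sqrt\varepsilon$ and $f(x)=Lx^2/2-\mu x$. The initial gap is $2\varepsilon/L\le\Delta$. Let $\mathrm{TV}$ be the total variation distance between the laws of the output for the two signs. Since $(Lx-\mu)^2+(Lx+\mu)^2\ge8\varepsilon$, the two values of $\mathbb E|f'(\hat x)|^2$ average at least $4\varepsilon(1-\mathrm{TV})$. Success therefore requires $\mathrm{TV}\ge3/4$, and in particular $R\ge1$.

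For $\sigma>0$, give all agents the loss $Lx^2/2-\xi x$ with $\xi\sim\mathcal N(\mu,\sigma^2)$. Pinsker's inequality gives $\mathrm{TV}^2\le4\varepsilon NKR/\sigma^2$. Thus, already for identical agents,

$$
R=\Omega\big(1+\nu/(NK)\big). \tag{12}
$$

Alternatively, give $Lx^2/2-N\mu x$ to an agent at distance at least $D/2$ from the output agent, and $Lx^2/2$ to all others. Assumption 2(b) holds with $\tau=0$, and $\mathrm{TV}=0$ unless $R\ge D/2$.

*Step 2: scaling.* For $\lambda>0$, let

$$
F_i(\mathbf x;\xi)=\frac{64\varepsilon}{\lambda}\,\Phi_i\Big(\frac{\lambda\mathbf x}{8\sqrt\varepsilon};\xi\Big),\qquad J=\Big\lfloor\frac{\lambda\Delta}{128\varepsilon}\Big\rfloor.
$$

By Lemma 5, the initial gap is at most $\Delta$ and each sample loss is $\lambda C_2\bar c\sqrt S$-smooth. The variance is at most $64\varepsilon C_2^2\bar c^2S$, and it is zero if $S=1$.

Suppose these instances belong to the class, and that (L1) and (L2) hold with levels in $\{1,\dots,\ell\}$, where $\ell\ge1$. If $\ell\le J-1$, Lemma 6 gives an instance with $\mathbb E\|\nabla f(\hat{\mathbf x})\|^2\ge2\varepsilon$, a contradiction. So $2\ell\ge J+1$, and

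$$
\ell\ge\frac{\lambda\Delta}{256\varepsilon}. \tag{13}
$$

*Step 3: local computation.* Let $\bar S=\max\{1,\sigma^2/(64C_2^2\varepsilon)\}=\Theta(\nu)$. Take all $c_{ij}=1$ and $\lambda=L/(C_2\sqrt S)$. For every $S\in[1,\bar S]$, this gives identical agents that satisfy Assumption 1.

Choose $S=\min\{\bar S,K\}$ and $h=\lceil S/1024\rceil\le K$. Give the $k$-th call of each agent in round $t$ the level

$$
(t-1)\lceil K/h\rceil+\lceil k/h\rceil.
$$

Condition (L1) is immediate. Calls of different agents in one round do not precede each other. So a call has at most $h-1\le S/1024$ predecessors of its own level, which is (L2). Here $\ell\le2048RK/S$, and (13) gives

$$
R=\Omega\Big(\frac{L\Delta}{\varepsilon}\cdot\frac{\sqrt{\min\{\nu,K\}}}{K}\Big). \tag{14}
$$

*Step 4: total samples.* If $\bar S<1024NK$, then $\sqrt\nu/(NK)=O(\sqrt{\min\{\nu,K\}}/K)$, and (14) suffices.

Otherwise, use the instances of Step 3 with $S=\bar S$, and put $h=\lfloor\bar S/(1024NK)\rfloor=\Theta(\nu/(NK))$. Give every call in round $t$ the level $\lceil t/h\rceil$. Each level contains at most $S/1024$ calls, so (13) gives

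$$
R+h\ge h\lceil R/h\rceil=\Omega\Big(\frac{L\Delta}{\varepsilon}\cdot\frac{\sqrt\nu}{NK}\Big).
$$

By (12), $h=O(R)$. This completes the bound for identical agents.

*Step 5: dissimilarity.* Let $\tau>0$, and let $I_1,I_2$ attain $D^\circ$. Write $r=\operatorname{dist}(I_1,I_2)$ and $\gamma=\min\{|I_1|,|I_2|\}/N$. Set

$$
c_{ij}=\begin{cases}N/|I_1|,&i\in I_1,\ j\text{ odd},\\ N/|I_2|,&i\in I_2,\ j\text{ even},\\0,&\text{otherwise.}\end{cases}
$$

Take $S=1$ and $\lambda=\gamma\tau/(2C_2)$. Each $F_i$ is then deterministic and $\tau/2$-smooth, so Assumptions 1 and 2(b) hold.

In round $t$, give the calls of $I_1$ the level $2\lfloor\frac{t-1}{2r}\rfloor+2$, and those of $I_2$ the level $2\lfloor\frac{t-1+r}{2r}\rfloor+1$. Both are nondecreasing in $t$. The level of either set in round $t+r$ exceeds that of the other set in round $t$ by one, so (L1) holds. By parity, every call of level $j$ is made by an agent with $c_{ij}=0$, so (L2) holds.

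Here $\ell\le R/r+2$, and (13) gives $R+2r=\Omega(\tau D^\circ\Delta/\varepsilon)$. By Step 1, $r\le D\le2R$.

Thus $R$ is at least a universal constant times each term in the theorem, and hence times their sum. ∎

## Appendix C: Proofs of the Complexity Results

**Proof of Corollary 1.** The lower bound is in Theorem 2. For the upper bound, run SPINE with $\tau=0$ on a connected subgraph that contains the output agent and has

$$
N'=\min\big\{N,\max\{2,\lceil\sqrt{\nu/K}\rceil\}\big\}
$$

agents. The objective is unchanged because the agents are identical.

If $N'<N$, then $\sqrt\nu/(N'K)\le\sqrt{\min\{\nu,K\}}/K$. So in all cases $\sqrt\nu/(N'K)\le\Lambda$. The hypotheses give $\sqrt\nu\le L\Delta/\varepsilon$, whence $\nu/(N'K)\le L\Lambda\Delta/\varepsilon$.

The subgraph has diameter less than $N'$. If $K>\nu$, then $N'=2$. If $K\le\nu$, then $N'\le2\sqrt{\nu/K}\le2L\Lambda\Delta/\varepsilon$. Every term in Theorem 1 is therefore $O(1+L\Lambda\Delta/\varepsilon)$. ∎

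**Proof of Corollary 2.** With $\kappa=1$, the bounds of Theorems 1 and 2 differ only in $\tau D$ against $\tau D^\circ$. They agree up to a constant if $\tau D\le L\Lambda$ or $D^\circ=\Omega(D)$.

On the complete graph, $D=1$, $D^\circ\ge1/3$, and $\kappa=1$ in every case of Theorem 1. The lower bound remains valid when Assumption 2(b) is weakened to 2(a), or when calls are restricted to two points. ∎
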